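\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\U}{\mathscr{U}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\rank}{rank}

\title{Gluing Barcodes: Distributed Persistent Homology\\ at a Cost Set by the Betti Numbers of the Overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The barcode of a filtered complex is assembled from one message per piece of an arbitrary cover. Suppose that the $m$ pieces hold $h$ local bars in all, and that they can be merged so that no cut crosses overlaps of total Betti number more than $b$ at any one scale. Then the messages have total size $O(hb)$, and the assembly takes $O(hb^{\omega-1}\log m)$ field operations, where $\omega$ is an exponent for matrix multiplication. The message size is optimal, even for two Rips complexes whose homology cosheaves are known in advance. As an application, the full barcode of a three-dimensional image with $n$ voxels is computed deterministically in $O(n^{1.92})$ operations.
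\end{abstract}

\section{Introduction}

\subsection{Cosheaves and the cost of gluing}

A filtration $X^1\subset\dots\subset X^N$ of finite cell complexes has a persistence module
\[
\V:\ H_\bullet(X^1)\to H_\bullet(X^2)\to\dots\to H_\bullet(X^N),
\]
which is described up to isomorphism by its barcode. When $X$ is covered by smaller pieces, one would like to process the pieces separately and combine the results. Yoon and Ghrist \cite{YG} did this for Rips filtrations under two hypotheses: the nerve of the cover is a graph, and the scales stay below a threshold $\epsilon_*$. They proved that $\V$ is isomorphic to a module built on the cosheaf homology of the local data. Its maps are the induced ones, corrected by terms $\psi^i$ that are computed from chains, one scale after another.

Such an isomorphism does not say how much information must leave each piece, or how much work remains afterwards. At a single scale, the Mayer--Vietoris principle says that the pieces interact only through the homology of their overlaps. We show that the same quantity, maximized over the scales, controls the cost of gluing the entire barcode. The overlaps may have many cells, and even many bars, provided that few bars are alive at once.

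\subsection{Related and supporting work}

Distributed computation by the Mayer--Vietoris spectral sequence was proposed in \cite{LSV}, and the sheaf-theoretic version for one scale appears in \cite{CGN}. The closest successor of \cite{YG} is the work of Torras-Casas \cite{TC}, who solves the extension problem for nerves of any dimension. For a good cover and enough processors, the arXiv version of that paper estimates the cost as cubic in the size of a piece plus quartic in the total number of bars. Lewis and Morozov \cite{LM} glue reduced boundary matrices in the blowup complex, and they process the domain hierarchically, as we do. Their method works with the simplices of the overlaps. Homology of complexes of persistence modules is computed in cubic time in \cite{DRS}, and Morse reductions of filtered cosheaves are studied in \cite{Ba}.

Without a cover, the barcode of a complex with $n$ cells can be computed in $O(n^\omega)$ operations \cite{MMS}. Elimination in a sparse matrix is faster when there are small separators \cite{LRT} or the treewidth is small \cite{FL}, but those methods choose their own order of elimination, whereas a filtration prescribes one. Kerber, Sheehy and Skraba \cite{KSS} combined nested dissection with persistence by way of the output-sensitive algorithm of \cite{CK}, whose cost carries a factor for the number of bars reported.

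We use several known ideas. The normal form of a filtered complex is due to Barannikov \cite{Bar}, and we compute it from the Bruhat decomposition \cite{DPS}. The small model of \S\ref{sec:local} is a variant of homological perturbation \cite{Gu}. The ribbons of \S\ref{sec:ribbons} encode quasiseparable matrices, whose relation to the Bruhat decomposition is studied in \cite{PS}.

\subsection{Problem statement and contributions}

Our question is quantitative.

\smallskip
\textit{How little can each piece of a cover report, and how quickly can $\V$ be recovered from the reports?}
\smallskip

Let $X$ be simplicial or cubical. A \textbf{system of parts} consists of a simplicial complex $\Delta$ with $m\ge2$ vertices and subcomplexes $X^i_\sigma\subset X^i$ for $\sigma\in\Delta$. These increase with $i$, decrease as $\sigma$ grows, and are nonempty for $i=N$. We require that for each cell $c$ of $X^i$ the complex $\{\sigma: c\in X^i_\sigma\}$ have the homology of a point. Every cover by subcomplexes gives an example, with $\Delta$ the nerve and $X_\sigma$ the intersections. In particular, so does the Rips system of \cite{YG}.

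Let $h_v$ be the total number of bars, in all degrees, of the filtrations $X_\sigma$ with $\sigma\ni v$. Let $n_v$ be their total number of cells. For a set $S$ of vertices, let $\partial S$ be the set of simplices having vertices both inside and outside $S$. Put
\[
h(S)=\sum_{v\in S}h_v,\qquad
b(S)=\max\Big\{1,\ \max_i\sum_{\sigma\in\partial S}\dim H_\bullet(X^i_\sigma)\Big\},
\]
and let $h=\sum_v h_v$. A \textbf{hierarchy} splits the vertex set recursively into \textbf{clusters}, $S=S_1\sqcup S_2$, until single vertices remain. Its \textbf{width} is the largest value of $b(S)$ on a cluster. We fix $\omega\in(2,3]$ such that $k\times k$ matrices over the coefficient field $\K$ can be multiplied in $O(k^\omega)$ operations.

\begin{Theorem}\label{thm:main}
For every system of parts, the barcode of $\V$ in all degrees is computed by a deterministic algorithm with two phases.
\begin{enumerate}
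\item[(i)] Each vertex $v$, using only the subcomplexes $X_\sigma\subset X_v$ with $\sigma\ni v$, prepares one message of $O(h_v\,b(\{v\}))$ scalars and $O(h_v)$ indices. This costs $O((1+\dim\Delta)\,n_v^\omega)$ operations.
\item[(ii)] From the messages and any hierarchy, the barcode is obtained in
\begin{equation}\label{eq:cost}
O\Big(\sum_{S=S_1\sqcup S_2}h(S)\,\big(b(S_1)+b(S_2)\big)^{\omega-1}\Big)
\end{equation}
operations. Given a hierarchy of width $b$, it can be obtained in $O(h\,b^{\omega-1}\log m)$ operations.
\end{enumerate}
\end{Theorem}

Since $b\le h$, the second phase never needs more than $O(h^\omega\log m)$ operations. For bounded $b$ it is near-linear in $h$. The messages have total size $O(hb)$, and this cannot be reduced, even under the hypotheses of \cite{YG}.

\begin{Theorem}\label{thm:lower}
Let $\K=\mathbb{F}_p$ with $p$ prime, and let $r,\ell\ge1$. There is a family of Rips filtrations of Euclidean point clouds, each covered by the Rips filtrations of two subsets, with $h=6\ell r+4$ and width $b=2r+1$, such that:
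\begin{enumerate}
\item[(i)] the cosheaves $\sigma\mapsto H_\bullet(X^i_\sigma)$, together with the morphisms between scales, are the same up to isomorphism throughout the family;
\item[(ii)] every deterministic protocol that finds the barcode from the two local filtrations, in any number of rounds, sends at least $\frac1{30}hb\log_2p$ bits on some member of the family.
\end{enumerate}
\end{Theorem}

Thus the local persistence modules and the maps between them do not determine $\V$, and the missing information can have size $\Omega(hb)$. The running time is optimal in a weaker sense: the exponent $\omega-1$ cannot be lowered without a faster algorithm for matrix rank (Example \ref{ex:rank}). We do not know whether the factor $\log m$ is needed.

Theorem \ref{thm:main} also gives new sequential bounds. Any filtration of a $d$-dimensional grid of $n$ cubes is handled in $O(n^{\omega-(\omega-1)/d})$ operations, which is $O(n^{1.92})$ for $d=3$. We know of no earlier subquadratic worst-case bound for the full barcode of a three-dimensional image.

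Section \ref{sec:background} fixes the algebra. The local computation is described in \S\ref{sec:local}, and Theorem \ref{thm:main} is proved in \S\ref{sec:glue}. Theorem \ref{thm:lower} is proved in \S\ref{sec:lower}, and the applications are in \S\ref{sec:apps}.

\section{Background}\label{sec:background}

Costs count operations in $\K$, including zero tests. The remaining work consists of sorting and relabelling indices, and exceeds the stated bounds by at most a logarithmic factor.

\subsection{Filtered complexes and bar complexes}

A \textbf{filtered complex} is a finite-dimensional \emph{acyclic} chain complex $C$ with a homogeneous basis of \textbf{generators}. Each generator has a \textbf{time} in $\{1,\dots,N+1\}$, and those of time at most $i$ span a subcomplex $C^i$. Generators are always listed in a fixed order refining time.

Acyclicity is only a convention. To a filtration $Y^1\subset\dots\subset Y^N$ we attach the filtered complex $\widehat C(Y)$ whose $i$-th stage is $C_\bullet(Y^i)$ for $i\le N$, and whose last stage is the cone on the identity of $C_\bullet(Y^N)$. Infinite bars then end at $N+1$.

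Chain maps and homotopies are required to preserve the filtration. An \textbf{equivalence} is a chain map that induces isomorphisms on the homology of every stage.

A basis is \textbf{paired} if it consists of pairs $x_\beta,y_\beta$, of times $s_\beta\le t_\beta$, with $dy_\beta=x_\beta$. If $s_\beta<t_\beta$ for all $\beta$, we call $C$ a \textbf{bar complex}. Its barcode then consists of the intervals $[s_\beta,t_\beta)$, and its \textbf{thickness} is
\[
\max_i\#\{\beta:s_\beta\le i<t_\beta\}=\max_i\dim H_\bullet(C^i).
\]
The \textbf{window} of $\beta$ is the interval $(s_\beta,t_\beta]$. If the thickness is at most $b$, each time lies in at most $b$ windows.

We use the Bruhat decomposition in the following form (\cite{DPS}, with the order of the rows reversed). \emph{For a matrix $M$ with at most $k$ rows and columns, one can find in $O(k^\omega)$ operations invertible upper triangular matrices $L,R$ such that $LMR$ is a partial permutation matrix}, that is, a $0/1$ matrix with at most one $1$ in each row and column. We call this \textbf{dense reduction}. Note that $LM$ has exactly $\rank M$ nonzero rows, and $MR$ has exactly $\rank M$ nonzero columns.

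\begin{Lemma}\label{lem:normal}
Let $C$ be a filtered complex, and let $L_kd_kR_k=\Pi_k$ be such decompositions of its boundary matrices. Let $C'$ have one pair $x,y$ for each nonzero entry $(i,j)$ of each $\Pi_k$, with the degrees and times of the generators $e_i,e_j$. Then
\[
x\mapsto L_k^{-1}e_i,\qquad y\mapsto R_ke_j
\]
is an isomorphism $C'\to C$ of filtered complexes. If $E_k$ is the projection onto the indices of the nonzero columns of $\Pi_k$, the inverse gives $c\in C_k$ the $y$-coordinates $E_kR_k^{-1}c$ and the $x$-coordinates $L_{k+1}R_k(1-E_k)R_k^{-1}c$.
\end{Lemma}

\begin{proof}
The map commutes with differentials because $d_kR_k=L_k^{-1}\Pi_k$. For the same reason $c'=R_k(1-E_k)R_k^{-1}c$ is a cycle. It is therefore a boundary, so $L_{k+1}c'$ lies in the image of $\Pi_{k+1}$. Hence the second formula defines a right inverse of the first. It is an inverse since $\dim C'=2\rank d=\dim C$. Both maps preserve the filtration, because all the matrices in the formulas are upper triangular.
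\end{proof}

Pairs with $s_\beta=t_\beta$ are contractible summands. Discarding them leaves a bar complex $\overline C$, with homotopy inverse equivalences $\rho:C\to\overline C$ and $\iota:\overline C\to C$.

\subsection{Cones and total complexes}

The cone of $f:C\to A$ is $\Cone(f)=A\oplus C[1]$, with differential $(a,c)\mapsto(da+fc,-dc)$. The cone of an equivalence has no bars, so it is contractible by Lemma \ref{lem:normal}. Every equivalence therefore has a homotopy inverse.

\begin{Lemma}\label{lem:invariance}
Let $f:C\to A$ be a chain map, let $\alpha:C'\to C$ and $e:A\to A'$ be equivalences, and let $f'\simeq ef\alpha$. There is an equivalence $\Cone(f)\to\Cone(f')$ whose restriction to $A$ is homotopic to $A\xrightarrow{e}A'\subset\Cone(f')$, and equal to it if $\alpha$ is the identity.
\end{Lemma}

\begin{proof}
Write $ef\alpha-f'=d\eta+\eta d$. In the sequence
\[
\Cone(f)\xleftarrow{1\oplus\alpha}\Cone(f\alpha)\xrightarrow{e\oplus1}\Cone(ef\alpha)\longrightarrow\Cone(f'),
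\]
the first two maps are equivalences by the five lemma. The third is the isomorphism $(a,c)\mapsto(a+\eta c,c)$.
\end{proof}

For a system of parts, let $K_\sigma$ be $\widehat C(X_\sigma)$ with degrees raised by $\dim\sigma$ and differential multiplied by $(-1)^{\dim\sigma}$. The total complex is $\Tot=\bigoplus_\sigma K_\sigma$. Its differential $D$ is the sum of these differentials and of the alternating sum $\delta$ of the inclusions into faces.

The map $\Tot\to\widehat C(X)$ that adds the components over the vertices is an equivalence. Indeed, at a stage $i\le N$ the $\delta$-complex is the direct sum, over cells $c$ of $X^i$, of the chain complexes of $\{\sigma:c\in X^i_\sigma\}$. Each of these has the homology of a point. At stage $N+1$ both sides are acyclic.

\section{Local computation}\label{sec:local}

Let $(T,d)$ be a bar complex. Let $W$ be a linear map of degree zero such that $Wy_\beta=0$ and $Wx_\beta$ is a combination of generators with times in the window of $\beta$. Then $W$ strictly raises time, so $1+W$ is invertible. If
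\begin{equation}\label{eq:twist}
D=(1+W)\,d\,(1+W)^{-1}
\end{equation}
preserves the filtration, we call $(T,D)$ a \textbf{twist} of $(T,d)$. The map $1+W$ itself need not preserve the filtration, so a twist can change the barcode.

\begin{Lemma}\label{lem:local}
The complex $\Tot$ is equivalent to a twist $T$ of $\bigoplus_\sigma\overline K_\sigma$ in which $W$ sends generators over $\sigma$ to combinations of generators over proper faces of $\sigma$. The entries of $W$ between simplices containing $v$ can be computed from the $X_\sigma$ with $\sigma\ni v$ in $O((1+\dim\Delta)n_v^\omega)$ operations.
\end{Lemma}

\begin{proof}
Choose a paired basis $x^\circ_\beta,y_\beta$ of each $K_\sigma$ by Lemma \ref{lem:normal}. A fixed ordering and orientation of the cells ensures that all vertices of $\sigma$ make the same choice.

We replace each $x^\circ_\beta$ by a new generator $x_\beta$ of the same time, by induction on $\dim\sigma$. Suppose this has been done over the proper faces of $\sigma$. Expand $\delta y_\beta$ in the new generators over those faces, and write
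\[
\delta y_\beta=a_\beta+u_\beta,
\]
where $a_\beta$ collects the terms of time at most $s_\beta$ and $u_\beta$ collects those in the window of $\beta$. Put $x_\beta=x_\beta^\circ+a_\beta$. This change of basis is unitriangular and preserves the filtration, and
\[
Dy_\beta=x_\beta+u_\beta,\qquad D(x_\beta+u_\beta)=0.
\]
Define $Wx_\beta=u_\beta$, $Wy_\beta=0$, $dy_\beta=x_\beta$ and $dx_\beta=0$. The two equations then say that $D(1+W)=(1+W)d$.

If $s_\beta=t_\beta$, then $u_\beta=0$. These pairs therefore span a contractible subcomplex preserved by $d$ and $W$. Let $T$ be the quotient.

The subcomplex $\bigoplus_{\sigma\not\ni v}K_\sigma$ is spanned by new generators. So the construction commutes with dividing by it, and can be run in the quotient, which has dimension $2n_v$. Each value of $\dim\sigma$ takes one matrix inversion and a bounded number of products.
\end{proof}

For a set $S$ of vertices, the generators over simplices contained in $S$ span a subcomplex $T_S$. If $\U\subset\Delta$ is closed under passing to larger simplices, the generators over $\U$ span a quotient complex $T_\U$. It is the twist of $\bigoplus_{\sigma\in\U}\overline K_\sigma$ by the corresponding submatrix of $W$. Filtering by $\dim\sigma$ shows that
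\begin{equation}\label{eq:betti}
\dim H_\bullet(T_\U^i)\le\sum_{\sigma\in\U}\dim H_\bullet(X^i_\sigma)\qquad(i\le N).
\end{equation}

\begin{Example}\label{ex:rank}
Let an edge of $\Delta$ carry $r$ bars $[1,3)$ of degree $0$, with generators $x_j,y_j$. Let one of its vertices carry $r$ bars $[2,4)$ of degree $1$, with generators $x'_i,y'_i$. Any $r\times r$ matrix $M$ defines a twist by $Wx_j=\sum_iM_{ij}x'_i$, so that $Dy_j=x_j+\sum_iM_{ij}x'_i$. This twist has exactly $\rank M$ bars $[2,3)$. The cosheaf maps between these bars vanish for reasons of degree, so $M$ plays the role of the correction $\psi$ in \cite{YG}.

Placing copies at disjoint ranges of scales shows that gluing includes the problem of finding the ranks of $\Omega(h/b)$ unrelated $b\times b$ matrices. Dense reduction solves that problem in $O(hb^{\omega-1})$ operations.
\end{Example}

\section{Distributed computation of persistent homology}\label{sec:glue}

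The changes of basis that arise in gluing can have quadratically many nonzero entries. We keep them as products of small blocks, and evaluate them only inside windows. In \S\S\ref{sec:programs}--\ref{sec:cones} we fix integers $n\ge b\ge1$, and all complexes have dimension $O(n)$.

\subsection{Programs and truncation}\label{sec:programs}

A \textbf{program} has registers, each with a time, and a list of instructions. An instruction of \textbf{width} $k$ multiplies the contents of $k$ registers by a $k\times k$ matrix $G$, subject to $G_{gg'}=0$ whenever $g$ has a later time than $g'$. The \textbf{size} of the program is the number of registers plus the sum of the widths.

To compute a map $C\to A$, a program has an input register for each generator of $C$ and an output register for each generator of $A$, with the same times. All registers other than the inputs start at zero. We call a map \textbf{cheap} if we hold a program for it of size $O(n)$ whose instructions have width $O(b)$. Coordinate inclusions and projections are cheap. So are sums and composites of a bounded number of cheap maps.

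To \textbf{layer} a list of generators is to cut it, in order of time, into consecutive groups of $b$, the last possibly shorter. A bar $\beta$ \textbf{meets} a layer whose times run from $r$ to $r'$ if $[s_\beta,t_\beta]\cap[r,r']\ne\emptyset$. The layers that $\beta$ meets are consecutive, and they contain every listed generator with time in $[s_\beta,t_\beta]$.

\begin{Lemma}\label{lem:layers}
Suppose that a family of bars has thickness at most $b$, and that each of them has one of its two generators in a layered list. Then each layer is met by at most $5b$ of these bars.
\end{Lemma}

\begin{proof}
A bar with $r\in[s_\beta,t_\beta]$ is alive at $r-1$ or at $r$, so there are at most $2b$ of them. The same holds for $r'$. Any other bar meeting the layer has $r<s_\beta<t_\beta<r'$, and so has a generator in the layer.
\end{proof}

Let $f:C\to A$ be a chain map of bar complexes. Write $f(y_\beta)=a_\beta+u_\beta$, with $a_\beta\in A^{s_\beta}$ and $u_\beta$ supported in the window of $\beta$. The \textbf{truncation} of $f$ is given by
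\[
f^\flat(y_\beta)=u_\beta,\qquad f^\flat(x_\beta)=du_\beta .
\]
It preserves the filtration because $du_\beta=f(x_\beta)-da_\beta$. It is homotopic to $f$ by the homotopy $x_\beta\mapsto a_\beta$, $y_\beta\mapsto0$.

\begin{Lemma}\label{lem:trunc}
Let $C$ have thickness at most $b$.
\begin{enumerate}
\item[(i)] The vectors $u_\beta$ are specified by at most $b\dim A$ scalars. Given these, $f^\flat$ is cheap.
\item[(ii)] If $f$ is cheap, the $u_\beta$ can be computed in $O(nb^{\omega-1})$ operations.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Each generator of $A$ lies in at most $b$ windows, which gives the count. Layer the generators of $A$ and $C$ together. Group the nonzero entries of $f^\flat$ from a $y_\beta$ to a generator $g$ according to the layer of $g$. Group those from an $x_\beta$ to a generator $x_\alpha$ of $A$ according to the layer of $y_\alpha$. There are no other nonzero entries. In both cases $\beta$ meets the layer. By Lemma \ref{lem:layers}, $f^\flat$ is a sum of $O(n/b)$ of its own submatrices, each with at most $b$ rows and $5b$ columns. Each is applied by one instruction.

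(ii) Run the program on all the inputs $y_\beta$ together, keeping for each $\beta$ only the registers with times in its window. The kept values are correct: later registers stay zero, and earlier registers cannot influence the window. Each register holds at most $b$ values.

Consider an instruction $G$ of width $k$, with its registers ordered by time. Each $\beta$ keeps an interval $\Lambda_\beta\subset\{1,\dots,k\}$, and its vector must be multiplied by the $\Lambda_\beta\times\Lambda_\beta$ block of $G$. Group the nonempty intervals by the power of two $\lambda$ with $\lambda/2<|\Lambda_\beta|\le\lambda$, and then by $\lceil\min\Lambda_\beta/\lambda\rceil$. For each $\lambda$ there are $O(k/\lambda)$ groups.

The intervals of one group lie in a common interval of length $2\lambda$ and cover each index at most $b$ times. So there are at most $4b$ of them. After padding with zeros, the group is handled by multiplying a $2\lambda\times2\lambda$ matrix with a $2\lambda\times4b$ matrix. Since $\lambda=O(b)$, this costs $O(b\lambda^{\omega-1})$. As $\omega>2$, the whole instruction costs
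\[
O\Big(kb\sum_{\lambda<2k}\lambda^{\omega-2}\Big)=O(kb^{\omega-1}).
\]
Summing over the instructions proves the claim.
\end{proof}

\subsection{Reduction along a ribbon}\label{sec:ribbons}

A \textbf{ribbon} for a matrix $M$ is a directed acyclic graph with edge weights in $\K$. It has an \textbf{input} node with no incoming edges for each column, an \textbf{output} node with no outgoing edges for each row, and possibly internal nodes. The entry $M_{ij}$ is the sum, over paths from $j$ to $i$, of the products of the weights. The nodes are divided into $\ell$ layers of at most $w$ nodes each, and every edge joins equal or consecutive layers, in either direction.

The ribbon is \textbf{ordered} if the layer of an input is a nondecreasing function of its column, \emph{or} the layer of an output is a nondecreasing function of its row. The other side may be arranged arbitrarily.

A \textbf{gate} on a set of indices is an invertible upper triangular matrix that agrees with the identity outside the principal submatrix on that set. When the indices are generators, gates and their inverses are instructions.

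\begin{Lemma}\label{lem:ribbon}
Given an ordered ribbon for $M$, one can compute in $O(\ell w^\omega)$ operations a partial permutation matrix $\Pi=LMR$, where each of $L$ and $R$ is given as a product of at most $2\ell$ gates on at most $6w$ indices.
\end{Lemma}

The proof removes one layer at a time and is given in Appendix \ref{app:ribbon}.

Call a filtered complex \textbf{narrow} if its boundary matrices come with ordered ribbons whose parameters satisfy $w_k=O(b)$ and $\sum_k\ell_kw_k=O(n)$. Lemma \ref{lem:ribbon} and the formulas of Lemma \ref{lem:normal} give the following.

\begin{Corollary}\label{cor:narrow}
If $C$ is narrow, then $\overline C$ and cheap equivalences $\rho:C\to\overline C$ and $\iota:\overline C\to C$ can be computed in $O(nb^{\omega-1})$ operations.
\end{Corollary}

\subsection{Twists and cones}\label{sec:cones}

The ribbons below share one pattern. To represent the boundary matrix in degree $k$, layer the $n_k$ generators of degrees $k-1$ and $k$. Each layer receives a bounded number of nodes for each of its generators. In addition, certain bars from a family of thickness at most $b$, each with a generator in the list, receive a \textbf{wire}. This is a path with one node in every layer that the bar meets. It is fed at one node, and its edges have weight $1$ and point away from that node. A wire thus makes one scalar available in all these layers. By Lemma \ref{lem:layers}, such a ribbon has $\ell_k=\lceil n_k/b\rceil$ and $w_k=O(\min(b,n_k))$, as narrowness requires.

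\begin{Lemma}\label{lem:twist}
A twist of a bar complex of thickness at most $b$, given by its matrix $W$, is narrow.
\end{Lemma}

\begin{proof}
For $c$ of degree $k$, put $z=(1+W)^{-1}c$. By \eqref{eq:twist},
\[
z=c-\sum_\beta z_{x_\beta}\,Wx_\beta,\qquad
Dc=\sum_\beta z_{y_\beta}\,(x_\beta+Wx_\beta).
\]
Place each input, each output, and an internal node for each coordinate $z_g$ in the layer of its generator. Feed one wire from each $z_{x_\beta}$ and one from each $z_{y_\beta}$. All generators in $x_\beta+Wx_\beta$ have times in $[s_\beta,t_\beta]$, so the two equations are realized by edges within layers. The graph is acyclic because $W$ strictly raises time, and the inputs are in order.
\end{proof}

In the next lemma, $A$ may have any thickness.

\begin{Lemma}\label{lem:cone}
Let $f:C\to A$ be a cheap chain map of bar complexes, where $C$ has thickness at most $b$. In $O(nb^{\omega-1})$ operations one can compute a bar complex $B$ and a cheap map $A\to B$ that extends to an equivalence $\Cone(f)\to B$.
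\end{Lemma}

\begin{proof}
Suppose first that the degrees of all bars of $C$ have the same parity. By Lemmas \ref{lem:invariance} and \ref{lem:trunc} we may replace $f$ by $f^\flat$. The cone has the generators $x_\alpha,y_\alpha$ of $A$, and shifted generators $\hat x_\beta,\hat y_\beta$ with
\[
D\hat x_\beta=du_\beta,\qquad D\hat y_\beta=u_\beta-\hat x_\beta .
\]
By parity, a given degree $k$ contains shifted generators of at most one kind. We feed the wire of $\beta$ from the input of its shifted generator.

\smallskip
\textbf{Case 1: degree $k$ contains no $\hat y_\beta$.} Then
\[
D\Big(a+\sum\lambda_\beta\hat x_\beta\Big)=d\Big(a+\sum\lambda_\beta u_\beta\Big).
\]
Put every node in the layer of its generator, except that the output $x_\alpha$ goes in the layer of $y_\alpha$. There it receives the input $y_\alpha$ and the wires of those $\beta$ for which $u_\beta$ involves $y_\alpha$. All other outputs are zero. The inputs are in order.

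\smallskip
\textbf{Case 2: degree $k$ contains no $\hat x_\beta$.} Then
\[
D\Big(a+\sum\lambda_\beta\hat y_\beta\Big)=da+\sum\lambda_\beta(u_\beta-\hat x_\beta).
\]
Put every node in the layer of its generator, except that the input $y_\alpha$ goes in the layer of $x_\alpha$, the only output it feeds. The wire of $\beta$ feeds the outputs that occur in $u_\beta-\hat x_\beta$. The outputs are in order.

\smallskip
So the cone is narrow, and Corollary \ref{cor:narrow} applies.

In general, split $C=C'\oplus C''$ by parity. Applying the above to $f|_{C'}$ gives a cheap map $\kappa:A\to B'$. The complex $\Cone(f)$ is the cone of $C''\to A\subset\Cone(f|_{C'})$. By Lemma \ref{lem:invariance}, $\kappa$ extends to an equivalence from it to $\Cone(\kappa f|_{C''})$. Apply the first part again to the cheap map $\kappa f|_{C''}$, and compose.
\end{proof}

\subsection{Construction of the distributed module}\label{sec:construction}

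Return to the complex $T$ of Lemma \ref{lem:local}. Let $Q(\U)$ be $T_\U$ with degrees lowered by one and differential $-D$, and write $Q_S=Q(\partial S)$. The component of $D$ from $T_{\partial S}$ to $T_S$ is a chain map
\[
g_S:Q_S\to T_S .
\]
It records how the cluster $S$ is attached to the rest of the system.

A \textbf{model} of $S$ consists of bar complexes $A_S$ and $\overline Q_S$, an equivalence $\rho_S:Q_S\to\overline Q_S$, and a truncated chain map $f_S:\overline Q_S\to A_S$, such that
\begin{equation}\label{eq:model}
e_S\,g_S\simeq f_S\,\rho_S\qquad\text{for some equivalence }e_S:T_S\to A_S .
\end{equation}
The map $e_S$ is never computed. The map $\rho_S$ is always obtained directly from Lemma \ref{lem:twist} and Corollary \ref{cor:narrow}, with parameters $(h(S),b(S))$; the shift and the sign only relabel generators. By \eqref{eq:betti}, $\overline Q_S$ has thickness at most $b(S)$. A bar complex is no larger than any complex equivalent to it, so $A_S$ and $\overline Q_S$ have dimension at most $2h(S)$.

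\subsubsection*{Base case}

Let $S=\{v\}$. Then $T_S=\overline K_v$ is a bar complex, and we take it as $A_S$. By Lemma \ref{lem:local} and \eqref{eq:twist}, the vertex $v$ can compute $Q_S$ and $g_S$. It computes $\rho_S$ and its homotopy inverse $\iota$, and then $f_S=(g_S\iota)^\flat$, in $O(h_v^\omega)$ further operations. Note that $h_v\le n_v$.

The \textbf{message} of $v$ consists of this model, the barcodes of the $X_\sigma$ with $\sigma\ni v$, and the matrix $W$ on $T_{\partial\{v\}}$. The matrix $W$, the map $f_S$ and the program for $\rho_S$ each contain $O(h_vb(\{v\}))$ scalars. The barcodes determine the positions of the entries of $W$ and $f_S$, so $O(h_v)$ indices suffice.

\subsubsection*{Inductive step}

Let $S=S_1\sqcup S_2$, and suppose that models of $S_1$ and $S_2$ are given; we index their data by $1$ and $2$. Use the parameters $n=h(S)$ and $b=b(S_1)+b(S_2)$. Put $\U=\partial S_1\cup\partial S_2$ and $Z=Q(\U)$. Since $\partial S\subset\U$, there are coordinate projections $\pi_1,\pi_2,\pi$ from $Z$ onto $Q_{S_1},Q_{S_2},Q_S$, and these are chain maps. The matrix $W$ on $T_\U$ is known, because its rows over a simplex $\tau$ are in the message of any vertex of $\tau$.

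\begin{itemize}
\item \textbf{Step 1. Reduce the overlaps.} By Lemma \ref{lem:twist} and Corollary \ref{cor:narrow}, compute cheap equivalences $\iota:\overline Z\to Z$ and $\rho_S:Q_S\to\overline Q_S$. By \eqref{eq:betti}, $\overline Z$ has thickness at most $b$.

\item \textbf{Step 2. Glue.} The map
\[
F=(f_1\rho_1\pi_1,\ f_2\rho_2\pi_2,\ -\rho_S\pi)\circ\iota\ :\ \overline Z\to A_1\oplus A_2\oplus\overline Q_S
\]
is cheap by Lemma \ref{lem:trunc}(i). Lemma \ref{lem:cone} gives a bar complex $A_S$ and a cheap map $\kappa:A_1\oplus A_2\oplus\overline Q_S\to A_S$ that extends to an equivalence $\Cone(F)\to A_S$.

\item \textbf{Step 3. Truncate.} By Lemma \ref{lem:trunc}(ii), compute $f_S=(\kappa|_{\overline Q_S})^\flat$.
\end{itemize}

These steps cost $O(h(S)b^{\omega-1})$. The constants do not grow along the hierarchy, since $\rho_S$ is computed afresh from $W$ and $f_S$ is stored by its scalars.

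\subsection{Isomorphism of persistence modules}

\begin{Lemma}\label{lem:merge}
Steps 1--3 produce a model of $S$.
\end{Lemma}

\begin{proof}
Consider
\[
G=(g_1\pi_1,\ g_2\pi_2,\ -\pi):Z\to T_{S_1}\oplus T_{S_2}\oplus Q_S .
\]
A simplex of $\U\setminus\partial S_j$ has no vertex in $S_j$. Hence $g_j\pi_j$ is the whole component of $D$ from $T_\U$ to $T_{S_j}$. Moreover, $\U$ is the disjoint union of $\partial S$ and the set of simplices in $S$ that meet both $S_1$ and $S_2$. Regrouping the generators therefore identifies $\Cone(G)$ with $T_S\oplus Q_S\oplus T_{\partial S}$, with differential
\[
(a,c,z)\mapsto(Da+g_Sz,\ -Dc-z,\ Dz).
\]
Here $D$ acts on $c$ and $z$ as the differential of $T_{\partial S}$.

Let $j$ and $j'$ be the inclusions of $T_S$ and $Q_S$. The quotient by $T_S$ is the cone of an isomorphism, so $j$ is an equivalence. The map $c\mapsto(0,0,c)$ is a homotopy between $jg_S$ and $j'$.

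By \eqref{eq:model} for $S_1$ and $S_2$, we have $F\simeq(e_1\oplus e_2\oplus\rho_S)\,G\,\iota$. Lemma \ref{lem:invariance} and Step 2 now give an equivalence $\Phi:\Cone(G)\to A_S$ with $\Phi j'\simeq\kappa|_{\overline Q_S}\rho_S$. Put $e_S=\Phi j$. Then $e_Sg_S\simeq\Phi j'\simeq f_S\rho_S$.
\end{proof}

A deep hierarchy can be balanced by a standard argument, recalled in Appendix \ref{app:balance}.

\begin{Lemma}\label{lem:balance}
Let the vertices of $\Delta$ be placed at distinct nodes of a tree with $O(m)$ nodes and maximum degree at most $3$. Suppose that $b(S)\le b$ whenever $S$ is the set of vertices on one side of an edge of the tree. Then one can construct a hierarchy of width at most $4b$ and depth $O(\log m)$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) is Lemma \ref{lem:local} together with the base case. For (ii), compute models from the leaves of the hierarchy to the root, using Lemma \ref{lem:merge}. The total cost is \eqref{eq:cost}. At the root, $T_S=T$, so $A_S$ is a bar complex equivalent to $\Tot$, and hence to $\widehat C(X)$. The module $H_\bullet(A_S^1)\to\dots\to H_\bullet(A_S^N)$ is therefore isomorphic to $\V$, and its bars are listed explicitly.

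Given a hierarchy of width $b$, first apply Lemma \ref{lem:balance} to its tree. The clusters at each depth of the new hierarchy are disjoint, so each depth contributes $O(hb^{\omega-1})$ to \eqref{eq:cost}.
\end{proof}

\section{The information missing from the cosheaves}\label{sec:lower}

We realize Example \ref{ex:rank} by point clouds, with the matrix divided between the two pieces.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
\textbf{Step 1. Cell complexes.} Let $F$ be an $r\times2r$ matrix over $\mathbb{F}_p$, with entries lifted to integers. Define filtered complexes $C\subset A_F$ on four scales, where $1\le i\le r$ and $1\le j\le2r$.
\begin{enumerate}
\item Both have vertices $o$ and $o_j$, and $A_F$ has an edge $a_j$ from $o$ to each $o_j$.
\item Loops $c_i$ at $o$ are added to $A_F$.
\item Edges $e_j$ from $o$ to $o_j$ are added to both. Discs with boundaries $e_j-a_j-\sum_iF_{ij}c_i$ are added to $A_F$.
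\item Discs bounding the $c_i$ are added to $A_F$.
\end{enumerate}
The reduced barcode of $C$ consists of $2r$ bars $[1,3)$ in degree $0$. That of $A_F$ consists of $r$ bars $[2,4)$ in degree $1$.

Let $Y=A_F\cup_CA_{F'}$, with primes on the cells of the second piece. The cycles $a'_j-a_j$ form a basis of $H_1(Y^1)$, and the $c_i,c'_i$ form a basis of $H_1(Y^3)$. The map between these groups is
\[
a'_j-a_j\mapsto\sum_iF_{ij}c_i-\sum_iF'_{ij}c'_i .
\]
Take $F=(I\mid M)$ and $F'=(I\mid M')$, with $M,M'$ of size $r\times r$. The map then has rank $r+\rank(M-M')$.

Now wedge $\ell$ such complexes at $o$, with matrices $M_k,M'_k$, delaying the $k$-th by $4(k-1)$ scales. Continue to call the result $Y$, and put $N=4\ell$. Each piece has $\ell r+1$ bars, and the overlap has $2\ell r+1$. So $h=6\ell r+4$ and $b=2r+1$. The barcode of $Y$ determines every $\rank(M_k-M'_k)$.

\smallskip
\textbf{Step 2. Point clouds.} Triangulate each piece, using a fixed triangulation of the overlap, and subdivide barycentrically. Every stage is now a flag complex, and the two pieces and their overlap are induced subcomplexes.

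Suspend, using two new vertices $z_\pm$ that belong to both pieces. Then let every vertex, and its edge to $z_+$, enter at scale $1$. A vertex that enters early in this way is the free end of a pendant edge until its original time. So the stages remain flag complexes, and the only effect on homology is to raise all reduced degrees by one.

Give two vertices the distance $1+i\eta$ if their edge enters at scale $i$, and $1+(N+1)\eta$ if they have no edge. For small $\eta>0$ these are the distances of a Euclidean point cloud, because the Gram matrix of a regular simplex stays positive definite under small perturbations. One $\eta$ serves for the whole finite family. With $\epsilon_i=1+i\eta$, our filtration, its two pieces and their overlap are the Rips filtrations of their vertex sets.

\smallskip
\textbf{Step 3. Counting.} The degree $0$ cosheaf is constant. The degree $1$ cosheaf is supported on the edge of the nerve, the degree $2$ cosheaf is supported on its vertices, and the others vanish. The local barcodes do not depend on the matrices. This proves (i).

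For (ii) we use the usual argument for the equality problem. In a protocol, each message depends only on the sender's filtration and the earlier messages, and the messages determine the answer. The first filtration depends only on $\mathbf M=(M_k)$, and the second only on $\mathbf M'=(M'_k)$. Suppose that the inputs $(\mathbf M,\mathbf M)$ and $(\mathbf M',\mathbf M')$ produce the same messages. Then so does $(\mathbf M,\mathbf M')$, and its barcode forces $\mathbf M=\mathbf M'$. Hence there are at least $p^{\ell r^2}$ different transcripts, and one has at least $\ell r^2\log_2p$ bits. Finally, $h\le10\ell r$ and $b\le3r$.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Scalar fields at all scales}

A cover $V_1,\dots,V_m$ of a point cloud $P$ by ranges of a scalar field, such as a density estimate, typically has a path as its nerve. Whenever $\Delta$ is a path, repeated halving gives clusters that cut at most two edges. Gluing then costs $O(hb_0^{\omega-1}\log m)$, where $b_0$ is the largest total Betti number of a single overlap at a single scale.

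Beyond the threshold $\epsilon_*$ of \cite{YG}, the Rips complexes of the $V_k$ need not cover that of $P$. Since our parts may grow with the scale, this can be repaired without changing the path. For any cover and any scales $\epsilon_1<\dots<\epsilon_N$, put
\[
P^i_k=\{q\in P:\ \operatorname{dist}(q,V_1\cup\dots\cup V_k)\le\epsilon_i,\ \ \operatorname{dist}(q,V_k\cup\dots\cup V_m)\le\epsilon_i\}.
\]
Let $X^i_k$ be the Rips complex of $P^i_k$ at scale $\epsilon_i$, and place consecutive intersections on the edges, omitting edges whose complex is always empty.

For each point, the set of $k$ with $q\in P^i_k$ is an interval. The same therefore holds for each simplex. That interval is nonempty, because a simplex with a vertex in $V_k$ lies in $P^i_k$. So this is a system of parts, and Theorem \ref{thm:main} applies at all scales. At scales near the diameter of $P$, however, the parts are no longer small.

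\subsection{Images and complexes of small treewidth}

The following bounds include the local phase, and refer to a single processor.

\begin{Corollary}
Fix $d\ge2$. The barcode of any filtration of the cubical grid $[0,k]^d$, which has $n=k^d$ unit cubes, can be computed in $O(n^{\omega-(\omega-1)/d})$ operations.
\end{Corollary}

\begin{proof}
Cover the grid by its closed unit cubes, with the induced filtrations. Then $\dim\Delta$ and all $n_v$ are bounded in terms of $d$, so the local phase costs $O(n)$.

Build the hierarchy by halving a longest side as evenly as possible. The clusters are boxes of bounded aspect ratio. A box of $\nu$ cubes therefore has $h(S)=O(\nu)$ and $b(S)=O(\nu^{1-1/d})$. It contributes $O(\nu^{1+\gamma})$ to \eqref{eq:cost}, where $\gamma=(\omega-1)(1-1/d)>0$. The boxes at depth $j$ are disjoint and have at most $(2/3)^jn$ cubes. The total is thus $O\big(\sum_j(2/3)^{j\gamma}n^{1+\gamma}\big)=O(n^{1+\gamma})$.
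\end{proof}

For $d=3$ the exponent is $(2\omega+1)/3$. Ordinary matrix multiplication gives $7/3$. The value $\omega=2.376$ of \cite{CW}, valid over every field, gives an exponent below $1.92$. Over $\mathbb{C}$, the bound $9/4$ announced in \cite{OA} would give any exponent above $11/6$.

\begin{Corollary}
Let $X^N$ be covered by subcomplexes of at most $w$ cells each, indexed by the $m$ nodes of a tree of maximum degree at most $3$. Suppose that the nodes containing any given cell form a subtree. Then the barcode of any filtration of $X^N$ can be computed in $O(mw^\omega\log m)$ operations.
\end{Corollary}

\begin{proof}
Let $\Delta$ be the tree, with the induced filtrations on its nodes and their intersections on its edges, omitting empty ones. Then $h_v\le n_v\le4w$, and each edge carries total Betti number at most $w$. Apply Lemma \ref{lem:balance} and Theorem \ref{thm:main}.
\end{proof}

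In particular, a simplicial complex on $n$ vertices whose $1$-skeleton has bounded treewidth needs $O(n\log n)$ operations, whatever the filtration.

\appendix

\section{Proof of Lemma \ref{lem:ribbon}}\label{app:ribbon}

Transposing a matrix and reversing the order of both its rows and its columns preserves upper triangularity. On a ribbon, this is achieved by reversing all edges and the order of the layers. We may therefore assume that the inputs are in order.

We use induction on $\ell$, with a stronger statement. The last layer may have up to $4w$ nodes. Let $I$ and $J$ be its outputs and inputs, so that $J$ is a final segment of the columns. We also return the $J\times J$ block of $R$ explicitly. For $\ell=1$ this is dense reduction. Let $\ell>1$.

\smallskip
\textbf{Step 1. Remove the internal nodes of the last layer.} For each ordered pair of remaining nodes, add to the edge between them the total weight of the paths whose interior consists of removed nodes. Only layers $\ell-1$ and $\ell$ are involved. The graph remains acyclic and represents $M$. The new weights are found with one inversion and two products of matrices of size $O(w)$.

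\smallskip
\textbf{Step 2. Detach rows.} The weights of the edges from layer $\ell-1$ to $I$ form a matrix with at most $w$ columns. Dense reduction gives a gate $L_1$ on $I$ that leaves it with a set $I_1$ of at most $w$ nonzero rows. Apply $L_1$ to the weights of all edges entering $I$. The ribbon now represents $L_1M$, and the outputs in $I_0=I\setminus I_1$ receive edges only from $J$.

\smallskip
\textbf{Step 3. Detach columns.} The weights of the edges from $J$ to layer $\ell-1$ and to $I_1$ form a matrix with at most $2w$ rows. A gate $R_1$ on $J$ leaves it with a set $J_1$ of at most $2w$ nonzero columns. Apply $R_1$ to the weights of all edges leaving $J$. The ribbon now represents $L_1MR_1$, and the inputs in $J_0=J\setminus J_1$ send edges only to $I_0$. In this matrix, the rows $I_0$ vanish outside the columns $J$, and the columns $J_0$ vanish outside the rows $I_0$. The block $I_0\times J$ is known explicitly.

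\smallskip
\textbf{Step 4. Recurse.} Delete $I_0$ and $J_0$, and move $I_1\cup J_1$ into layer $\ell-1$, which then has at most $4w$ nodes. This is an ordered ribbon for the remaining submatrix $M'$. By induction we obtain $L'M'R'=\Pi'$, together with a block of $R'$ that contains its $J_1\times J_1$ block. Extend $L'$ and $R'$ by the identity.

\smallskip
\textbf{Step 5. Restore the detached rows.} Put $M''=L'L_1MR_1R'$. Outside the rows $I_0$, it is $\Pi'$ extended by zero. Since $J$ is a final segment and $R'$ is upper triangular, the rows $I_0$ still vanish outside $J$. Their entries are computed from the $J_1\times J_1$ block of $R'$.

Let $I_2$ consist of $I_0$ and the rows that $\Pi'$ matches with columns of $J_1$. Then $|I_2|\le6w$, and $M''$ is the direct sum of its block $I_2\times J$ and a partial permutation matrix. Dense reduction of that block gives gates $L_2$ on $I_2$ and $R_2$ on $J$. Take
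\[
L=L_2L'L_1,\qquad R=R_1R'R_2 .
\]
Because $J$ is a final segment, the $J\times J$ block of $R$ is the product of the corresponding blocks of its three factors.

\smallskip
Apart from the recursive call, these steps cost $O(w^\omega)$ and add two gates on each side. \qed

\section{Proof of Lemma \ref{lem:balance}}\label{app:balance}

For a subtree $\Gamma$, let $S(\Gamma)$ be the set of vertices of $\Delta$ placed in it. Call an edge with exactly one end in $\Gamma$ a boundary edge. Each simplex of $\partial S(\Gamma)$ has vertices on both sides of some boundary edge. So $b(S(\Gamma))\le4b$ if $\Gamma$ has at most four boundary edges.

Starting from the whole tree, split each subtree with more than one node by deleting an edge.
\begin{itemize}
\item If $\Gamma$ has at most three boundary edges, choose an edge that leaves at most three quarters of its nodes on each side. Each part then has at most four boundary edges.
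\item If $\Gamma$ has four boundary edges, choose an edge that has two of them on each side. Each part then has three.
\end{itemize}
Both choices are possible because all degrees are at most $3$. Of two consecutive splits, at least one is of the first kind, so the depth is $O(\log m)$. The sets $S(\Gamma)$, with empty sets and repetitions removed, form the required hierarchy. \qed

\begin{thebibliography}{99}

\bibitem{Bar} S. Barannikov. The framed Morse complex and its invariants. \emph{Adv. Soviet Math.} 21 (1994), 93--115.

\bibitem{Ba} N. Baris. Discrete Morse theory for computing filtered cosheaf homology. arXiv:2610.20376, 2026.

\bibitem{CK} C. Chen and M. Kerber. An output-sensitive algorithm for persistent homology. \emph{Comput. Geom.} 46 (2013), 435--447.

\bibitem{CW} D. Coppersmith and S. Winograd. Matrix multiplication via arithmetic progressions. \emph{J. Symbolic Comput.} 9 (1990), 251--280.

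\bibitem{CGN} J. Curry, R. Ghrist and V. Nanda. Discrete Morse theory for computing cellular sheaf cohomology. \emph{Found. Comput. Math.} 16 (2016), 875--897.

\bibitem{DRS} T. K. Dey, F. Russold and S. N. Samaga. Efficient algorithms for complexes of persistence modules with applications. arXiv:2403.10958, 2024.

\bibitem{DPS} J.-G. Dumas, C. Pernet and Z. Sultan. Fast computation of the rank profile matrix and the generalized Bruhat decomposition. \emph{J. Symbolic Comput.} 83 (2017), 187--210.

\bibitem{FL} F. V. Fomin, D. Lokshtanov, M. Pilipczuk, S. Saurabh and M. Wrochna. Fully polynomial-time parameterized computations for graphs and matrices of low treewidth. arXiv:1511.01379, 2015.

\bibitem{Gu} V. K. A. M. Gugenheim. On the chain-complex of a fibration. \emph{Illinois J. Math.} 16 (1972), 398--414.

\bibitem{KSS} M. Kerber, D. R. Sheehy and P. Skraba. Persistent homology and nested dissection. In \emph{Proc. SODA}, 2016.

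\bibitem{LM} R. Lewis and D. Morozov. Parallel computation of persistent homology using the blowup complex. In \emph{Proc. SPAA}, 2015, 323--331.

\bibitem{LSV} D. Lipsky, P. Skraba and M. Vejdemo-Johansson. A spectral sequence for parallelized persistence. arXiv:1112.1245, 2011.

\bibitem{LRT} R. J. Lipton, D. J. Rose and R. E. Tarjan. Generalized nested dissection. \emph{SIAM J. Numer. Anal.} 16 (1979), 346--358.

\bibitem{MMS} N. Milosavljevi\'c, D. Morozov and P. Skraba. Zigzag persistent homology in matrix multiplication time. In \emph{Proc. SoCG}, 2011, 216--225.

\bibitem{OA} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, 2026.

\bibitem{PS} C. Pernet and A. Storjohann. Time and space efficient generators for quasiseparable matrices. \emph{J. Symbolic Comput.} 85 (2018), 224--246.

\bibitem{TC} \'A. Torras-Casas. Distributing persistent homology via spectral sequences. \emph{Discrete Comput. Geom.} 70 (2023); arXiv:1907.05228.

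\bibitem{YG} H. R. Yoon and R. Ghrist. Persistence by parts: multiscale feature detection via distributed persistent homology. arXiv:2001.01623, 2020.

\end{thebibliography}

\end{document}
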